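# A bound for the coefficients of $S$-integral points, uniform in the elliptic curve

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Fix integers $a,b$ such that $\Delta_0=4a^3+27b^2$ is non-zero, and let $E$ be the elliptic curve

$$E:\quad y^2=x^3+ax+b. \tag{1}$$

Let $S=\{q_1,\dots,q_{s-1},\infty\}$ be a set of $s$ places of $\mathbb Q$. We write $Q$ for the largest prime in $S$ and put $\Sigma_S=\log(q_1\cdots q_{s-1})$. A rational point $P\ne\mathcal O$ has the form

$$P=(x,y)=\Big(\frac{\xi}{\zeta^2},\frac{\eta}{\zeta^3}\Big),\qquad \zeta=\zeta(P)>0,\quad \gcd(\xi\eta,\zeta)=1,$$

with integers $\xi,\eta,\zeta$. It belongs to the set $E(\mathbb Z_S)$ of $S$-integral points if all prime factors of $\zeta$ lie in $S$.

This set is finite by the theorems of Siegel and Mahler, and computable by the work of Baker and Coates. In the method of Lang and Zagier one expresses its elements in a basis of the Mordell–Weil group and bounds the largest absolute value $N$ of the coefficients. Pethő, Zimmer, Gebel and Herrmann [16] derived such a bound, for any rank $r$, from a height estimate of Hajdu and Herendi [6]. It grows exponentially with $s$ and at least like $Q^{12}|\Delta_0|^{1/2}\lambda^{-1/2}$, where $\lambda$ is the least eigenvalue of the regulator matrix. Later bounds came from $q$-adic elliptic logarithms [3], [8] and, for Mordell's curves, from the work of von Känel and Matschke [10] and of Pasten [14].

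In December 2026 two proofs of Vojta's conjecture with truncated counting functions were announced, one by Alpöge with a collaborator and one by OpenAI [13] (see the account in [23]). On a fixed curve this gives $\lambda N^2\le(1+\varepsilon)\Sigma_S+C(E,\varepsilon)$.

In this note we remove the curve from the error term. For a minimal equation and a reduced basis we show that

$$N\le\max\Big\{c_1(\varepsilon),\ \sqrt{(1+\varepsilon)\Sigma_S/\lambda}\Big\},$$

where $c_1$ depends neither on $a,b,S$ nor on the rank. In particular, the coefficients of the integer points on all such curves are bounded by one absolute constant. The main step is a uniform bound for the number of rational points of small height, obtained on the 37-fold fibre power of the family (1).

The one recent result we use is Vojta's inequality for rational points. It is quoted in Section 3.1 from the preprint [13], whose proof we have not checked. A reader who prefers not to rely on [13] should read Theorems 1–3 and the Corollary as consequences of that inequality.

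Section 2 contains the main theorem and Section 3 its proof. In Section 4 we bound $N$ in terms of $S$ alone, and $\#E(\mathbb Z_S)$ in terms of $s$ alone. In Section 5 we sharpen the estimate $N=O(\sqrt Q)$, which is what Vojta's inequality gives on a fixed curve, to $N=o(\sqrt Q)$. Section 6 compares these results with earlier ones, and the examples of Section 7 show how far they are best possible.

## 2 Notations and the Theorem

We call (1) *minimal* if there is no prime $p$ with $p^4\mid a$ and $p^6\mid b$, and we put

$$h_E=1+\log\max\{|a|^3,b^2\}.$$

For a rational number $x$, let $h(x)$ be its logarithmic height. As in [16], we set $h(P)=\frac12h(x)$ and $\hat h(P)=\lim 4^{-n}h(2^nP)$. Whenever a basis is mentioned we assume $r\ge1$.

Let $P_1,\dots,P_r$ be a basis of the lattice $\Lambda=E(\mathbb Q)/E(\mathbb Q)_{tors}$. Let $\mathcal H$ be the matrix of the quadratic form $\hat h$ in this basis, and $\lambda$ its least eigenvalue. We work with the number

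$$\lambda^*=1/\max_i(\mathcal H^{-1})_{ii}\ \ge\ \lambda .$$

Let $\mu_1\le\dots\le\mu_r$ be the successive minima of $\hat h$ on $\Lambda$. Choose independent points $R_k$ with $\hat h(R_k)=\mu_k$, and let $V_k$ be the real span of $R_1,\dots,R_k$. We call the basis *reduced* if, for some such choice,

$$P_1,\dots,P_k\ \text{ span }V_k\quad\text{and}\quad \hat h(P_k)\le k\mu_k\qquad(k=1,\dots,r).$$

For instance, a basis which attains the successive minima is reduced.

Every Euclidean lattice has a reduced basis, by a classical argument (cf. [5, Ch. V]). Rounding Gram–Schmidt coordinates one after another shows that each vector of $V_k$ is within squared distance $k\mu_k/4$ of $\mathbb ZR_1+\dots+\mathbb ZR_k$. A generator of $\Lambda\cap V_k$ modulo $\Lambda\cap V_{k-1}$ has squared distance at most $\mu_k$ from $V_{k-1}$. It can therefore be chosen of squared length at most $\mu_k+(k-1)\mu_k/4$.

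For a prime $q$, let $E_1(\mathbb Q_q)$ be the kernel of reduction and $\psi_q$ the $q$-adic elliptic logarithm on it. Let $m_q$ be a positive multiple of the order of the torsion group such that $m_qE(\mathbb Q)\subset E_1(\mathbb Q_q)$, and put $u'_{i,q}=\psi_q(m_qP_i)$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $c_1$, depending only on $\varepsilon$, with the following property. Let (1) be minimal, let $P_1,\dots,P_r$ be a reduced basis, and let*

$$P=\sum_{i=1}^r n_iP_i+T\qquad(n_i\in\mathbb Z,\ T\in E(\mathbb Q)_{tors}) \tag{2}$$

*be an $S$-integral point. Then $N=\max_i|n_i|$ satisfies*

$$N\le N_0=\max\Big\{c_1,\ \sqrt{(1+\varepsilon)\Sigma_S/\lambda^*}\Big\}. \tag{3}$$

*If $N>c_1$, then $s\ge2$ and there is a finite place $q\in S$ with*

$$\Big|\sum_{i=1}^r n_iu'_{i,q}\Big|_q\le\exp\Big\{-\frac{\lambda^*N^2}{(1+\varepsilon)(s-1)}\Big\}. \tag{4}$$

**Remarks**

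1. For $s=1$ the bound reads $N\le c_1(1)$, an absolute constant.

2. Inequality (3) becomes false on every curve of positive rank if $1+\varepsilon$ is replaced by $1$, even if $c_1$ may depend on the curve. Neither minimality nor reducedness can be omitted. See Section 7.

3. If $(a,b)=(u^4a_0,u^6b_0)$ with $(a_0,b_0)$ minimal, then (3) holds once the prime factors of $u$ are added to $S$. Indeed, $(x/u^2,y/u^3)$ is then an $S$-integral point of the minimal equation.

4. We obtain no numerical value for $c_1$. For actual computations, (3) therefore does not yet replace the explicit bound of [16].

## 3 Proof of the Theorem

The proof has four parts. We first bound $\hat h(P)$, with an error proportional to $h_E$. This suffices when $\hat h(P)/h_E$ is large. Next we show that the remaining points are bounded in number. From this we deduce (3), and finally (4).

We use throughout the estimate

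$$|\hat h(P)-h(P)|\le c_0h_E, \tag{5}$$

with an absolute constant $c_0$ (see [19, Theorem 1.1]). For an integer $n\neq0$, let $\operatorname{rad}n$ be the product of its distinct prime factors. We put

$$\rho(P)=\log\operatorname{rad}\zeta(P),$$

so that $\rho(P)\le\Sigma_S$ on $E(\mathbb Z_S)$.

### 3.1 Estimation of $\hat h(P)$.

The following is the case of rational points over $\mathbb Q$ of [22, Conjecture 2.3].

**Vojta's inequality** ([13, Theorem A]). *Let $X$ be a smooth, projective, geometrically irreducible variety over $\mathbb Q$ with canonical divisor $\mathcal K$. Let $D$ be a reduced divisor with simple normal crossings, possibly zero, let $A$ be an ample divisor, and let $\delta>0$. There are a proper Zariski closed subset $Z\supset D$ and a constant $C$ such that*

$$h_{\mathcal K+D}(z)\le N^{(1)}(D,z)+\delta h_A(z)+C\qquad\text{for all } z\in X(\mathbb Q)\setminus Z. \tag{6}$$

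*Here $N^{(1)}(D,z)$ is the sum of $\log p$ over the primes $p$ at which $z$ meets $D$ in a fixed projective model over $\mathbb Z$.*

For $X=\mathbb P^1$ this has a familiar form. If $F$ is an integral binary form of degree $d$ without repeated factors, then

$$(d-2-\delta)\,h(w_1/w_0)\le\log\operatorname{rad}F(w_1,w_0)+C(F,\delta) \tag{7}$$

for all coprime integers $w_1,w_0$ with $w_0F(w_1,w_0)\ne0$.

The next proposition is of a known type; compare Vojta [21, Ch. 5] and Ih [9]. We prove it in the form we need.

**Proposition 1.** *For every $\varepsilon>0$ there is $c_2(\varepsilon)$ such that, for all equations (1) and all rational points $P\neq\mathcal O$,*

$$\hat h(P)\le(1+\varepsilon)\rho(P)+c_2(\varepsilon)h_E .$$

**Proof.** Let $\delta>0$ be small. The implied constants below depend only on $\delta$. By (5) it suffices to show that

$$(\tfrac12-3\delta)\,h(x)\le\rho(P)+O(h_E). \tag{8}$$

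If $xy=0$, then $h(x)=O(h_E)$. Assume $xy\ne0$. From $\eta^2=\xi^3+a\xi\zeta^4+b\zeta^6$ we get

$$\log|\eta|\le\tfrac32h(x)+O(h_E).$$

Case 1: $ab=0$. We use (7) with $F=w_1w_0(w_1+w_0)$. If $a=0$, take $w_1/w_0=x^3/b$. The prime factors of $F(w_1,w_0)$ divide $b\xi\eta\zeta$, so

$$3(1-\delta)h(x)\le h(x)+\tfrac32h(x)+\rho(P)+O(h_E).$$

If $b=0$, take $w_1/w_0=x^2/a$. The prime factors now divide $a\eta\zeta$, so

$$2(1-\delta)h(x)\le\tfrac32h(x)+\rho(P)+O(h_E).$$

Both inequalities imply (8).

Case 2: $ab\ne0$. Write $t=a^3/b^2=t_1/t_0$ and $w=ax/b=w_1/w_0$ in lowest terms. Then $h(t)=O(h_E)$ and $h(w)=h(x)+O(h_E)$. Put

$$F=w_0\,(t_0w_1^3+t_1w_1w_0^2+t_1w_0^3).$$

Substituting $(a^3,b^2)$ for $(t_1,t_0)$ and $(a\xi,b\zeta^2)$ for $(w_1,w_0)$ shows that the value of $F$ divides $a^3b^3\zeta^2\eta^2$.

The divisor $D$ of $F$ on $\mathbb P^1\times\mathbb P^1$ consists of the graph of $w\mapsto t=-w^3/(w+1)$ and the fibre $w=\infty$. These are smooth and meet transversally. The class $\mathcal K+D$ has degree $-1$ in $t$ and $2$ in $w$. Hence (6) gives

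$$(2-\delta)h(w)\le\log|\eta|+\rho(P)+O(h_E), \tag{9}$$

and thus (8), unless $G(t,w)=0$ for a certain non-zero polynomial $G$ depending only on $\delta$.

Suppose that $G(t,w)=0$. If $G(t,\cdot)$ is not the zero polynomial, then $h(w)=O(1+h(t))$, and (8) holds. Otherwise $t$ is one of finitely many numbers. For each of them $F$ is a fixed quartic form in $w_1,w_0$, which has no repeated factor because $\Delta_0\ne0$. Then (7) gives (9). □

### 3.2 Counting points of small height.

**Proposition 2.** *For every $K\ge1$ there is a number $\nu(K)\ge1$ with the following property. For every minimal equation (1) and every integer $m\ge1$, at most $\nu(K)$ rational points $P\ne\mathcal O$ satisfy*

$$m\mid\zeta(P),\qquad \hat h(P)\le K(h_E+\log m). \tag{10}$$

The use of fibre powers to obtain uniformity is due to Caporaso, Harris and Mazur [4]. Abramovich [1] applied it to stably integral points on elliptic curves. That Vojta's inequality on a blow-up controls common divisors of denominators was observed by Silverman [20]. We combine these ideas by means of one weighted integral, which accounts at the same time for the size of $j$, the primes of additive reduction and the divisor $m$.

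Let $Y$ be a smooth, geometrically irreducible, locally closed subvariety of an affine space over $\mathbb Q$. For $z\in Y(\mathbb Q)$, let $h(z)$ be the sum of the heights of its coordinates. By a *weight* on $Y$ we mean a family of functions

$$\Phi_v=\frac{\max_i|f_i|_v}{\max_k|g_k|_v},$$

indexed by the places $v$ of $\mathbb Q$. Here the $f_i$ and $g_k$ are finitely many polynomials over $\mathbb Q$, independent of $v$, none of which vanishes identically on $Y$. Weights are considered only outside a proper closed subset. Products, quotients, maxima and minima of weights are again weights.

**Lemma 1.** *Let $\Phi$ be a weight and $\Omega\ne0$ a rational differential form of top degree on $Y$, defined over $\mathbb Q$. Suppose that*

$$\int_{Y(\mathbb C)}\Phi_\infty^2\,|\Omega\wedge\overline\Omega|<\infty. \tag{11}$$

*Then for every $\delta>0$ there are a proper closed subset $Z\subset Y$ and a constant $C$ such that*

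$$\sum_v\log\Phi_v(z)\le\delta h(z)+C\qquad\text{for all } z\in Y(\mathbb Q)\setminus Z .$$

**Proof.** By resolution of singularities, $Y$ has a smooth projective birational model $X$ on which $f=(f_i)$ and $g=(g_k)$ define morphisms to projective spaces. Put $D_f=-\min_i\operatorname{div}f_i$ and $D_g=-\min_k\operatorname{div}g_k$. These divisors represent $f^*\mathcal O(1)$ and $g^*\mathcal O(1)$. So on a dense open set

$$\sum_v\log\Phi_v=h_{D_f}-h_{D_g}+O(1).$$

Let $W$ be a prime divisor of $X_{\mathbb C}$, and let $e$ be its multiplicity in $\operatorname{div}\Omega-D_f+D_g$. Near a general point of $W$, with local equation $w=0$, the integrand in (11) is comparable to $|w|^{2e}$ times Lebesgue measure. Convergence forces $e>-1$, that is, $e\ge0$.

Thus $\operatorname{div}\Omega-D_f+D_g$ is effective, and $h_{D_f}-h_{D_g}\le h_{\mathcal K}+O(1)$ outside its support. For a hyperplane section $A$ of $X$ we have $h_A(z)=O(1+h(z))$ on a dense open set, since the map from $Y$ to $X$ is given there by polynomials. The lemma now follows from (6) with $D=0$. □

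We apply this with $n=37$. Let $B$ be one of the following varieties, equipped with a form $\beta$ of top degree:

- the open set $\Delta_0\ne0$ of the $(a,b)$-plane, with $\beta=\Delta_0\,da\wedge db$;
- the curve $B_j$ in that set on which the absolute invariant takes a given value $j\in\mathbb Q$, with $\beta=d\Delta_0$.

The complex points of $B_j$ form a single orbit $\{(\gamma^4a,\gamma^6b):\gamma\in\mathbb C^*\}$. Put

$$Y_B=\{(a,b,x_1,y_1,\dots,x_n,y_n):\ (a,b)\in B,\ \ y_i^2=x_i^3+ax_i+b\}.$$

This variety is smooth over $B$ with geometrically irreducible fibres, so it is smooth and geometrically irreducible. On it we define

$$\Omega=\beta\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_n}{y_n},$$

$$M_v=\max\big\{|a|_v^3,\ |b|_v^2,\ \min_i|x_i|_v^6\big\},\qquad \Phi_v=\frac{M_v^3}{\max\{1,|a|_v^3,|b|_v^2\}^2}.$$

**Lemma 2.** *These data satisfy (11).*

**Proof.** Let $\tau$ lie in the usual fundamental domain of $SL_2(\mathbb Z)$. Let $\wp$ be the Weierstraß function of $\mathbb Z+\tau\mathbb Z$, and put $a(\tau)=-g_2/4$, $b(\tau)=-g_3/4$. Every point of $Y_B(\mathbb C)$ has the form

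$$a=\gamma^4a(\tau),\quad b=\gamma^6b(\tau),\quad x_i=\gamma^2\wp(u_i),\quad y_i=\tfrac12\gamma^3\wp'(u_i),$$

with $\gamma\in\mathbb C^*$, $|\operatorname{Re}u_i|\le\frac12$ and $|\operatorname{Im}u_i|\le\frac12\operatorname{Im}\tau$. For $B=B_j$ the parameter $\tau$ is fixed. It suffices to show that the integral over this parameter domain converges.

The functions $a(\tau),b(\tau)$ are power series in $e^{2\pi i\tau}$ with non-zero constant terms, and they have no common zero. Hence $\max\{|a(\tau)|^3,|b(\tau)|^2\}$ lies between two positive constants, and $a'(\tau),b'(\tau)$ are $O(e^{-2\pi\operatorname{Im}\tau})$. In the expansion

$$\frac{\wp(u)}{\pi^2}=\frac1{\sin^2\pi u}-\frac13+\sum_{k\ne0}\Big(\frac1{\sin^2\pi(u+k\tau)}-\frac1{\sin^2\pi k\tau}\Big)$$

we have $|\sin\pi u|\ge2|u|$ and $|\operatorname{Im}(u+k\tau)|\ge|k|\sqrt3/4$. Therefore $|\wp(u)|\ll1+|u|^{-2}$, uniformly in $\tau$. Bounding a minimum by a geometric mean, we find

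$$\Phi_\infty\ll\frac{|\gamma|^{36}}{\max\{1,|\gamma|\}^{24}}\prod_{i=1}^{37}(1+|u_i|^{-2})^{18/37}.$$

Modulo $d\gamma$ and $d\tau$ we have $dx_i/y_i=2\gamma^{-1}du_i$. Moreover

$$\beta=O(e^{-2\pi\operatorname{Im}\tau})\,\gamma^{21}d\gamma\wedge d\tau\qquad\text{or}\qquad\beta=O(1)\,\gamma^{11}d\gamma$$

in the two cases. With respect to Lebesgue measure, the integrand is thus at most a constant times

$$e^{-4\pi\operatorname{Im}\tau}\,\frac{|\gamma|^{l}}{\max\{1,|\gamma|\}^{48}}\prod_{i=1}^{37}(1+|u_i|^{-2})^{36/37},\qquad l=40\ \text{ or }\ l=20 .$$

The integral over $\gamma$ converges. Each integral over $u_i$ is $O(\operatorname{Im}\tau)$, because $72/37<2$. Finally, $(\operatorname{Im}\tau)^{37}e^{-4\pi\operatorname{Im}\tau}$ is integrable over the fundamental domain. □

**Proof of Proposition 2.** Let $\mathcal P$ be the set of non-zero points $12P$, where $P$ satisfies (10), and let $\mathcal X$ be the set of their first coordinates. The number of solutions of (10) is at most $144(2\,\#\mathcal X+1)$, so it suffices to bound $\#\mathcal X$.

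Take any $n$ points $(x_i,y_i)\in\mathcal P$. We estimate $M_v$ from below at each place.

- At infinity, $\log M_\infty\ge h_E-1$.
- Let $p\mid m$. The points whose $\zeta$ is divisible by a given power of $p$ form, with $\mathcal O$, a subgroup (the Lutz filtration). Hence $|x_i|_p\ge|m|_p^{-2}$ and $M_p\ge|m|_p^{-12}$.
- If $p\nmid\gcd(a,b)$, then $M_p\ge1$.
- Let $p\ge5$ divide $a$ and $b$. Then (1) is a minimal Weierstraß equation at $p$ with additive reduction, and the singular point is $(0,0)$. The points with non-singular reduction form a subgroup of index at most $4$ [18, Theorem VII.6.1]. This subgroup contains $\mathcal P$, so $|x_i|_p\ge1$ and $M_p\ge1$.
- For $p=2,3$, minimality gives $M_p\ge p^{-10}$.

Altogether,

$$\sum_v\log M_v\ge h_E-1+12\log m-10\log6 .$$

For a positive integer $\gamma$, consider the point

$$z=(\gamma^4a,\gamma^6b,\gamma^2x_1,\gamma^3y_1,\dots,\gamma^2x_n,\gamma^3y_n).$$

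By the product formula, $\sum_v\log M_v(z)$ does not depend on $\gamma$. The denominator of $\Phi$ contributes $2(h_E-1+12\log\gamma)$. Hence

$$\sum_v\log\Phi_v(z)\ge h_E+\log m-55-24\log\gamma. \tag{12}$$

On the other hand, (1), (5) and (10) give

$$h(z)\le c_3K(h_E+\log m)+c_3\log\gamma \tag{13}$$

with an absolute constant $c_3$.

Now apply Lemma 1 to $Y_B$ with $\delta=1/(2c_3K)$. For reasons of dimension, the image of the exceptional set under the projection to $(a,b,x_1,\dots,x_n)$ is not dense in $B\times\mathbb A^n$. It therefore lies in the zero set of a polynomial $G_B(a,b,x_1,\dots,x_n)$ which does not vanish identically on $B\times\mathbb A^n$. Regarded as a polynomial in the $x_i$, it has a coefficient $g_B(a,b)$ which does not vanish identically on $B$.

Take first for $B$ the open set of the plane. The set $J$ of those $j\in\mathbb Q$ for which $g_B$ vanishes on all of $B_j$ is finite. If the invariant $j$ of $E$ is not in $J$, we keep this $B$. Otherwise we take $B=B_j$. Only finitely many $B$ occur in this way. Let $d$ be the largest degree of the corresponding $G_B$, and $C$ the largest of the constants from Lemma 1. Both depend only on $K$.

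By the choice of $B$, the polynomial $\gamma\mapsto g_B(\gamma^4a,\gamma^6b)$ is non-zero, and its degree is at most $6d$. Fix an integer $\gamma$ with $1\le\gamma\le6d+1$ at which it does not vanish. Then $G_B(\gamma^4a,\gamma^6b,\gamma^2x_1,\dots,\gamma^2x_n)$ is a non-zero polynomial of degree at most $d$ in the $x_i$.

Suppose that $\#\mathcal X>d$. Then this polynomial cannot vanish on all of $\mathcal X^n$, so we can choose $z$ outside the exceptional set. Lemma 1, (12) and (13) give

$$\tfrac12(h_E+\log m)\le C+55+25\log(6d+1).$$

This leaves a finite set of triples $(a,b,m)$, depending only on $K$. For each of them (10) has finitely many solutions. For all other triples $\#\mathcal X\le d$. □

### 3.3 Successive minima and the proof of (3).

Let (1) be minimal, the basis reduced, and $\nu=\nu(K)$. We first show that every rational point (2) satisfies

$$\hat h(P)\le Kh_E\quad\Longrightarrow\quad N\le\nu^{\nu+1}. \tag{14}$$

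If $\mu_1\le Kh_E$, the points $\pm iR_1$ with $1\le i\le\sqrt{Kh_E/\mu_1}$ satisfy (10) with $m=1$, and there are at least $\sqrt{Kh_E/\mu_1}$ of them. So in every case

$$\mu_1\ge Kh_E/\nu^2. \tag{15}$$

We may assume that $P$ has infinite order. Let $k$ be the largest index with $\mu_k\le\hat h(P)$. The points $R_1,\dots,R_k$ satisfy (10) with $m=1$, so $k\le\nu$. Moreover $P\in V_k$, since otherwise $\mu_{k+1}\le\hat h(P)$. Hence $n_i=0$ for $i>k$.

Let $\mathcal R$ be the Gram determinant of $P_1,\dots,P_k$. These points form a basis of $\Lambda\cap V_k$, whose successive minima are $\mu_1,\dots,\mu_k$. Minkowski's second theorem gives $\mu_1\cdots\mu_k\le k^k\mathcal R$. Replacing $P_i$ by $P$ multiplies the Gram determinant by $n_i^2$. So Hadamard's inequality yields

$$n_i^2\,\mathcal R\le\hat h(P)\prod_{l\le k,\ l\ne i}\hat h(P_l)\le k!\,\frac{\hat h(P)}{\mu_i}\,\mu_1\cdots\mu_k .$$

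Therefore $n_i^2\le k^{2k}\hat h(P)/\mu_1\le\nu^{2\nu+2}$, which proves (14).

Given $\varepsilon$, choose $K=K(\varepsilon)\ge2$ so large that

$$1+\varepsilon/2\le(1+\varepsilon)\big(1-c_2(\varepsilon/2)/K\big).$$

Then Proposition 1 shows that

$$\hat h(P)>Kh_E\quad\Longrightarrow\quad\hat h(P)\le(1+\varepsilon)\rho(P). \tag{16}$$

Put $c_1=\nu^{\nu+1}$. The Cauchy–Schwarz inequality gives $n_i^2\le(\mathcal H^{-1})_{ii}\,\hat h(P)$. If $P$ is $S$-integral and $N>c_1$, then (14) and (16) therefore imply

$$\lambda^*N^2\le\hat h(P)\le(1+\varepsilon)\rho(P)\le(1+\varepsilon)\Sigma_S. \tag{17}$$

This proves (3).

### 3.4 Elliptic logarithms and the proof of (4).

Let $N>c_1$. By (17) we have $\rho(P)>0$, so $s\ge2$. The largest prime factor $q$ of $\zeta$ lies in $S$ and satisfies $\log q\ge\rho(P)/(s-1)$.

The point $P$ lies in $E_1(\mathbb Q_q)$, and its parameter $z=-x/y$ has $|z|_q=|\zeta|_q\le1/q$. The logarithm is a homomorphism given by a series $\sum_{i\ge1}d_iz^i/i$ with $d_i\in\mathbb Z$ [18, Ch. IV]. Each term has absolute value at most $|z|_q$. Hence

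$$\Big|\sum_{i=1}^r n_iu'_{i,q}\Big|_q=|m_q\psi_q(P)|_q\le\frac1q\le\exp\Big\{-\frac{\rho(P)}{s-1}\Big\},$$

and (4) follows from (17). Theorem 1 is proved. □

## 4 Bounds depending on $S$ alone

The curve still enters (3) through $\lambda^*$. A different choice of basis removes it altogether.

**Theorem 2.** *There is an absolute constant $c_4$ with the following property. Every minimal curve (1) has a basis such that, for all $S$ and all $P\in E(\mathbb Z_S)$,*

$$N\le c_4\max\Big\{1,\ r^{3/2}\sqrt{\Sigma_S/h_E}\Big\}\qquad\text{and}\qquad N\le c_4(1+\Sigma_S)^{3/2}. \tag{18}$$

**Proof.** All implied constants are absolute. Take $K=K(1)$ as in (16), and give $\Lambda\otimes\mathbb R$ the Euclidean norm $\|P\|=(\hat h(P)/h_E)^{1/2}$. By (15), non-zero vectors of $\Lambda$ have length $\gg1$. By Minkowski's first theorem, sublattices of bounded rank therefore have covolume $\gg1$.

Start with a reduced basis $P_1,\dots,P_r$, and let $k$ be the number of minima $\mu_i\le Kh_E$. Then $k\le\nu(K)$, and $\|P_i\|\ll1$ for $i\le k$. Let $\pi$ be the orthogonal projection onto $V_k^\perp$. For $R\in\Lambda\setminus V_k$, the lattice generated by $P_1,\dots,P_k,R$ has covolume $\ll\|\pi R\|$. Hence $\|\pi R\|\gg1$.

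Let $\Lambda^\vee$ be the dual lattice of $\Lambda$. The dual of $\pi\Lambda$ is $\Lambda'=\Lambda^\vee\cap V_k^\perp$. By Banaszczyk's transference theorem [2], if a lattice of rank $l$ has no non-zero vector shorter than $\theta$, then its dual contains $l$ independent vectors of length at most $l/\theta$. So $\Lambda'$ contains $r-k$ independent vectors of length $O(r)$. By the construction in Section 2, it has a basis $f_{k+1},\dots,f_r$ of lengths $O(r^{3/2})$, and every vector of $V_k^\perp$ is within distance $O(r^{3/2})$ of $\Lambda'$.

Let $f_1,\dots,f_k$ be the first $k$ vectors of the basis dual to $P_1,\dots,P_r$. The other vectors of that dual basis generate $\Lambda'$, so $f_1,\dots,f_r$ is a basis of $\Lambda^\vee$. The components of $f_1,\dots,f_k$ in $V_k$ form the basis of $V_k$ dual to $P_1,\dots,P_k$, and have length $O(1)$. After subtracting elements of $\Lambda'$ from $f_1,\dots,f_k$, we may thus assume that $\|f_i\|\ll r^{3/2}$ for all $i$.

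We take the basis of $\Lambda$ dual to $f_1,\dots,f_r$. In it, $P$ has the coefficients $\langle f_i,P\rangle$. If $\hat h(P)\le Kh_E$, then $P\in V_k$. Its coefficients are then the same as in the reduced basis, and $N\ll1$ by (14). Otherwise (16) gives $2h_E<\hat h(P)\le2\Sigma_S$, so that

$$N\ll r^{3/2}\|P\|\ll r^{3/2}\sqrt{\Sigma_S/h_E}.$$

This is the first bound. Descent bounds the rank by a constant times the logarithm of the conductor [12], so $r\ll h_E$. In the last case we also have $h_E\le\Sigma_S$, and the second bound follows. □

The divisor $m$ in Proposition 2 allows us to bound the number of $S$-integral points as well.

**Corollary.** *For every $\varepsilon>0$ there is $c_5(\varepsilon)$ such that, for all minimal equations (1) and all $S$,*

$$\#E(\mathbb Z_S)\le c_5(\varepsilon)(1+\varepsilon)^s .$$

**Proof.** Choose $0<\delta<1$ with $\delta^{-\delta}(1+\delta)\le1+\varepsilon$. For $P\in E(\mathbb Z_S)$, let $m$ be the product of the $\lceil\delta s\rceil$ largest distinct prime factors of $\zeta(P)$, or of all of them if there are fewer. Then $\log m\ge\delta\rho(P)$. By Proposition 1, the point satisfies (10) with $K=2/\delta+c_2(1)$. The number of possible $m$ is at most

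$$\sum_{i\le\delta s+1}\binom si\le\delta^{-\delta s-1}(1+\delta)^s\le\delta^{-1}(1+\varepsilon)^s,$$

and each of them accounts for at most $\nu(K)$ points. □

## 5 The dependence on $Q$

If $S$ contains all primes up to $Q$, then $\Sigma_S\sim Q$, and (3) has the order $\sqrt Q$. For such sets one can do better.

**Theorem 3.** *Fix a curve (1) and any basis. As $Q\to\infty$, we have $\hat h(P)=o(Q)$ and $N=o(\sqrt Q)$, uniformly over all sets $S$ with largest prime $Q$ and all $P\in E(\mathbb Z_S)$.*

The additional ingredient does not use Vojta's inequality. It rests on the Kummer extensions which Lang and Trotter [11] used to study primitive points.

**Lemma 3.** *Fix $E$ and $0<\varepsilon<1$. If $Q$ is large enough, every rational point $P\ne\mathcal O$ satisfies*

$$\sum_{q\le Q,\ q\mid\zeta(P)}\log q\le\varepsilon\big(Q+\hat h(P)\big).$$

**Proof.** Let $\mathbb K$ be the field of complex multiplication of $E$ if there is one, and $\mathbb K=\mathbb Q$ otherwise. Choose a product $L$ of distinct primes $\ell>6/\varepsilon$, all sufficiently large in terms of $E$ and split in $\mathbb K$, such that

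$$\prod_{\ell\mid L}\Big(1-\frac1{2\ell}\Big)<\frac\varepsilon2 .$$

Put $\mathbb K_1=\mathbb K(E[L])$ and $\Gamma=\operatorname{Gal}(\mathbb K_1/\mathbb Q)$. We disregard the finitely many primes $q$ which divide $2L\Delta_0$ or ramify in $\mathbb K$.

By the open image theorems [17, §§4.4–4.5], we have $\operatorname{Gal}(\mathbb K_1/\mathbb K)=\prod_{\ell\mid L}\Gamma_\ell$. Here $\Gamma_\ell$ is $GL_2(\mathbb F_\ell)$ if $\mathbb K=\mathbb Q$, and the full diagonal group in a suitable basis otherwise. In the second case the other coset of $\Gamma$ acts by antidiagonal matrices. Thus each $E[\ell]$ is a simple $\Gamma$-module, and $\Gamma$ has a central element acting as $-1$, whence $H^1(\Gamma,E[\ell])=0$.

Within each coset the components at the various $\ell$ are independent. Among the invertible, the invertible diagonal and the invertible antidiagonal matrices, the proportions with an eigenvalue $1$ are

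$$\frac{\ell^2-2}{(\ell-1)(\ell^2-1)},\qquad\frac{2\ell-3}{(\ell-1)^2},\qquad\frac1{\ell-1}.$$

All three lie between $1/\ell$ and $3/\ell$.

Case 1: $P=\ell R$ with $\ell\mid L$ and $R\in E(\mathbb Q)$. If $q\mid\zeta(P)$, then either $q\mid\zeta(R)$, or the reduction of $R$ has order $\ell$. Primes of the first kind contribute at most $\log\zeta(R)\le\hat h(P)/\ell^2+c_0h_E$. For those of the second kind, Frobenius has the eigenvalue $1$ on $E[\ell]$. By Chebotarev's theorem they contribute at most $(3/\ell+o(1))Q$. This gives the assertion.

Case 2: $P\notin\ell E(\mathbb Q)$ for all $\ell\mid L$. Choose an algebraic point $R$ with $LR=P$ and put $\mathbb K_2=\mathbb K_1(R)$. The map $\sigma\mapsto\sigma R-R$ identifies $\operatorname{Gal}(\mathbb K_2/\mathbb K_1)$ with a $\Gamma$-submodule of $E[L]$. If its $\ell$-part were zero, then $(L/\ell)R$ would be defined over $\mathbb K_1$, and $H^1(\Gamma,E[\ell])=0$ would give $P\in\ell E(\mathbb Q)$. Hence the submodule is all of $E[L]$.

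If $q\mid\zeta(P)$, then $R$ reduces to an $L$-torsion point. A Frobenius element $\sigma\in\operatorname{Gal}(\mathbb K_2/\mathbb Q)$ at $q$ therefore satisfies

$$\sigma R-R\in(\sigma-1)E[L].$$

This says that $\sigma$ fixes some solution of $LR=P$, a condition invariant under conjugation. Among the $\sigma$ with a given image in $\Gamma$, it holds for the proportion $1/\#\ker(\sigma-1\,|\,E[L])$. This proportion has a factor at most $1/2$ for each $\ell$ at which $1$ is an eigenvalue. Averaging over each coset, we see that the overall proportion is at most $\prod_\ell(1-1/(2\ell))<\varepsilon/2$.

The field $\mathbb K_2$ and the condition on $\sigma$ depend only on the class of $P$ in the finite group $E(\mathbb Q)/LE(\mathbb Q)$. So Chebotarev's theorem bounds the sum by $(\varepsilon/2+o(1))Q$, uniformly in $P$. □

**Proof of Theorem 3.** Let $\varepsilon<1/4$ and let $Q$ be large. For $P\in E(\mathbb Z_S)$, Proposition 1 and Lemma 3 give

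$$\hat h(P)\le2\varepsilon\big(Q+\hat h(P)\big)+c_2(1)h_E .$$

Hence $\lambda^*N^2\le\hat h(P)\le4\varepsilon Q+2c_2(1)h_E$. □

## 6 Comparison of the Theorem with earlier estimates

In [16], the bound for $\lambda N^2$ exceeds $10^{38s}s^{20s}Q^{24}|\Delta_0|$. In (3) it is replaced by $(1+\varepsilon)\Sigma_S\le(1+\varepsilon)(s-1)\log Q$. Inequality (4) differs from its counterpart in [16] in that the place is finite, $s$ is replaced by $(1+\varepsilon)(s-1)$, and the constants depending on the curve have disappeared.

Bosser and Surroca [3] bound the height on a fixed curve by a multiple of $\exp((8r^2+O(r))\Sigma_S)$. For $a=0$, von Känel and Matschke [10] obtain a bound of order $(|b|e^{2\Sigma_S})^{1+\varepsilon}$, and Pasten [14] lowers the exponent of $|b|$ for integer points to $1/2+\varepsilon$. For the related $abc$ problem, subexponential bounds are due to Zhang and to Pasten (see [15]).

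The closer comparison is with what Vojta's inequality gives in combination with older work. It yields Proposition 1. It also yields Szpiro's conjecture, and hence $\mu_1\gg h_E$ by Hindry and Silverman [7]. Together these imply (3) with a constant $c_1(\varepsilon,r)$ depending on the rank. They also give $\#E(\mathbb Z_S)\le C^{r+s}$ and, on a fixed curve, $N=O(\sqrt Q)$. Abramovich's theorem [1] gives a count independent of the rank, but only for stably integral points and with a constant depending on the set $S$.

Proposition 2 counts all rational points of small height, whether integral or not, and allows additive reduction. This is what removes the rank from (3), from the second bound in (18) and from the Corollary. Theorem 3 improves the order of magnitude in $Q$ even on a single curve.

Two natural sharpenings are not proved here. The first is the removal of the factor $r^{3/2}$ in (18), which would lower the exponent of $1+\Sigma_S$ from $3/2$ to $1/2$. Our proof gives no rate of growth for $\nu(K)$, and so does not reach this. The second is a quantitative error term in place of $\varepsilon\Sigma_S$ in (3). By the first example below, such a term must be unbounded.

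## 7 Examples

**(i) The constant in (3) is best possible on every curve.** Fix a curve of positive rank, any basis, and a number $C>0$. We construct sets $S$ and points $P\in E(\mathbb Z_S)$ with $N$ arbitrarily large and

$$\lambda^*N^2\ge\Sigma_S+C .$$

Choose $i$ with $(\mathcal H^{-1})_{ii}=1/\lambda^*$. Let $v\in\Lambda\otimes\mathbb R$ be the component of $P_i$ orthogonal to the other basis points. Its $i$-th coefficient is $1$, and $\hat h(v)=\lambda^*$. Fix a large integer $e$. Since the groups of the Lutz filtration have finite index, there is $L\ge1$ such that $2^e\mid\zeta(P)$ for all non-zero $P\in LE(\mathbb Q)$.

By Dirichlet's approximation theorem, there are arbitrarily large $n$ and rational points $R$ with $i$-th coefficient $n$ such that $\hat h(R-nv)\le L^{-2}$. The vector $R-nv$ is orthogonal to $v$. So $P=LR$ has $N\ge Ln$ and $\hat h(P)\le\lambda^*N^2+1$. Let $S$ consist of $\infty$ and the prime factors of $\zeta(P)$. Then (5) gives

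$$\Sigma_S\le\log\zeta(P)-(e-1)\log2\le\lambda^*N^2+1+c_0h_E-(e-1)\log2 ,$$

which is the assertion when $e$ is large.

**(ii) The order $\sqrt{\Sigma_S/h_E}$ in (18) is attained in the whole range.** For odd $a$, consider the minimal equation

$$y^2=x^3+ax+1$$

and the point $R=(0,1)$. The first coordinate $a^2/4$ of $2R$ is not an integer, so $R$ has infinite order by the Lutz–Nagell theorem. By (5) we have $\hat h(R)\le c_0h_E$.

For any $n\ge1$, let $S$ consist of $\infty$ and the prime factors of $\zeta(nR)$. Then $\Sigma_S\le h(nR)\le2c_0n^2h_E$. In every basis, the $S$-integral point $nR$ therefore has

$$N\ge n\ge\sqrt{\Sigma_S/(2c_0h_E)} .$$

Here $a$ and $n$ are independent of each other. Thus the first bound in (18) is best possible apart from the factor $c_4r^{3/2}$.

**(iii) The hypotheses of Theorem 1 are needed.** Take $S=\{\infty\}$, so that (3) asserts $N\le c_1$. The point $nR$ of (ii) becomes an integer point when $(a,1)$ is replaced by $(u^4a,u^6)$ with $u=\zeta(nR)$. Hence minimality cannot be dropped.

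Finally, the minimal curve $y^2=x^3-172x+505$ treated in [16] has a basis beginning with $P_1=(12,13)$ and $P_2=(-14,13)$. If the first basis point is replaced by $P_1-nP_2$, then the integer point $(12,13)$ has $N=n$. Hence some condition on the basis is necessary.
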